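# EXACT $L^p$ NORMS OF INCOMPLETE DELTA FUNCTIONS

Claude

*Autonomous unpublished manuscript*

The incomplete delta function $\sin(ax)/\pi x$ reproduces every function whose momenta lie in $[-a,a]$. We study the largest factor by which it can amplify the $L^p$ norm of an arbitrary function. This factor is also the best constant in M. Riesz's inequality for Fourier partial sums. Let $1/p+1/q=1$ and $N_p=2\|\cos\|_p\|\cos\|_q/\sin(\pi/p)$, where the norms of the cosine are averages over a period. We prove that the factor is exactly $N_p$ whenever $\max(p,q)$ exceeds an absolute constant, and that it lies between $N_p$ and $N_p+0.65$ for every $1<p<\infty$. For the $n$th derivative of the kernel, $n\ge1$, the factor is exactly $a^nN_p$ for every $p$. We extend the results to smoothly weighted bands and to incomplete Kronecker deltas.

## 1. INTRODUCTION

Gersten [1] called the kernel $\langle x|P|x'\rangle$ of a projection $P$ an incomplete delta function. He showed that it obeys the identities of Dirac's delta on the projected subspace. If a function in that subspace is known only up to an error $e$, these identities return it with the error $Pe$. Their sharp quantitative form in $L^p$ is therefore given by the norm of $P$.

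For a half axis of momenta the answer is known. M. Riesz [2] proved that the Hilbert transform is bounded, and Pichorides [3] and, independently, Cole found its norm,
$$H_p=\cot\frac{\pi}{2\max(p,q)} .$$
Hollenbeck and Verbitsky [4] showed that the projection on positive momenta has norm $1/\sin(\pi/p)$. Later work covers combinations of the identity and the Hilbert transform [5,6], discrete Hilbert transforms [7,8] and matrix versions [8].

The main results of these papers do not cover the first example of [1], a finite band of momenta. Writing that projection in terms of two Hilbert transforms bounds its norm by $H_p$. The closest earlier work is that of De Carli and Laeng [9], who stated a value of the norm for all $p$. As we recall their statement, the value is $H_p$ itself; we have not re-examined their text. Section 7 shows that the norm is strictly smaller than $H_p$ for every $p\ne2$.

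Our method is to factor the band projection through the half axis projection, and then to strengthen the inequality of [4] for band-limited functions. The use of subharmonic functions goes back to [3]. The idea of applying such a function to the product of the two analytic parts is taken from [4].

## 2. DEFINITIONS AND GENERAL PROPERTIES

Momenta are denoted by $k$ or $t$, and $1<p,q<\infty$ are conjugate exponents. We write $\hat f(k)=\int f(x)e^{-ikx}dx$ and call the support of $\hat f$ the spectrum of $f$. The norm of an operator $T$ on complex $L^p(\mathbb R)$ is $\|T\|_p$. The band projection and its kernel are
$$P(a)=\int_{-a}^a|k\rangle\langle k|\,dk,\qquad \langle x|P(a)|x'\rangle=\frac{\sin a(x-x')}{\pi(x-x')}. \tag{2.1}$$
By dilation, $\|P(a)\|_p$ does not depend on $a$. More generally, let
$$T_\mu=\int_{-1}^1\mu(k)|k\rangle\langle k|\,dk,\qquad \mu\in C^\infty[-1,1],\qquad \mu(-k)=\overline{\mu(k)}, \tag{2.2}$$
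so that $T_1=P(1)$. Put
$$A_p=\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^pd\theta\Big)^{1/p}=\Big(\frac{\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2+1)}\Big)^{1/p},\qquad N_p=\frac{2A_pA_q}{\sin(\pi/p)}. \tag{2.3}$$

Our main result is the following. *If $\mu(1)\neq0$, there is a finite $p_0(\mu)$ such that*
$$\|T_\mu\|_p=|\mu(1)|\,N_p\qquad\text{whenever }\max(p,q)\ge p_0(\mu). \tag{2.4}$$
*Moreover, for every $1<p<\infty$,*
$$\Big\|\frac{d^n}{dx^n}P(a)\Big\|_p=a^nN_p,\qquad n=1,2,\dots, \tag{2.5}$$
$$N_p\le\|P(a)\|_p<N_p+0.65. \tag{2.6}$$

We shall use the theorem of [4] for the projection $P_+$ on positive momenta:
$$\|P_+\|_p=1/\sin(\pi/p). \tag{2.7}$$

Three standard reductions apply.

- The operator $T_\mu$ is bounded and commutes with translations, so $\|T_\mu\|_p=\|T_\mu\|_q$.
- Its kernel is real, so it suffices to consider real $f$. A bound for real functions, applied to $\mathrm{Re}(e^{i\phi}f)$, raised to the power $p$ and averaged over $\phi$, gives the same bound for complex $f$.
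- By density we may assume that $\hat f$ is smooth, has compact support and vanishes near the integers.

We first prove that, for every $p$,
$$\|T_\mu\|_p\ge|\mu(1)|N_p. \tag{2.8}$$
Take a complex $Y\in L^p(\mathbb R)$ and define
$$F(x,\theta)=|Y(x)|\,h(\theta-\arg Y(x)),\qquad h(\theta)=A_q^{-q}|\cos\theta|^{q-1}\,\mathrm{sgn}\cos\theta .$$
In the Fourier series of $F$ in $\theta$, the constant term vanishes and the coefficient of $e^{-i\theta}$ is $Y$. The norm of $F$ in $L^p(dx\,d\theta/2\pi)$ is $\|Y\|_p/A_q$.

Approximate $F$ in this norm by real finite sums $G=\sum_{j\ne0}G_j(x)e^{ij\theta}$ with $\hat G_j\in C_c^\infty$, and put $f_\epsilon(x)=G(\epsilon x,x)$. For small $\epsilon$ only the terms $j=\pm1$ meet the band. Hence
$$T_\mu f_\epsilon(x)=2\,\mathrm{Re}\big[e^{-ix}W_\epsilon(\epsilon x)\big],\qquad \hat W_\epsilon(t)=\mu(-1+\epsilon t)\,\mathbf 1_{t>0}\,\hat G_{-1}(t),$$
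and $W_\epsilon\to\mu(-1)P_+G_{-1}$ in $L^p$ as $\epsilon\to0$.

If $B(x,\theta)$ is a trigonometric polynomial in $\theta$ with coefficients in $L^p$, then
$$\epsilon\int|B(\epsilon x,x)|^pdx\to\iint|B|^p\,dx\,\frac{d\theta}{2\pi}.$$
This is clear for continuous coefficients of compact support, and follows in general by approximation. We conclude that
$$\|T_\mu\|_p\|G\|_p\ge2A_p|\mu(1)|\,\|P_+G_{-1}\|_p .$$
Letting $G\to F$ and taking the supremum over $Y$, we obtain Eq. (2.8) from Eq. (2.7).

## 3. FACTORIZATION THROUGH THE HALF AXIS

Consider the Fejér kernel
$$\chi(x)=\frac{\sin^2x}{\pi x^2},\qquad \hat\chi(t)=\max(1-|t|/2,\,0),\qquad \sum_{j\in\mathbb Z}\chi(x+j\pi)=\frac1\pi. \tag{3.1}$$
By the last identity, the integral of a $\pi$-periodic function against $\chi(x-y)dy$ equals its mean value. Hölder's inequality for this measure gives, for real $f$ and every $\phi$,
$$\Big|\int\chi(x-y)\cos(y-\phi)f(y)\,dy\Big|\le A_qM(x),\qquad M=(\chi*|f|^p)^{1/p}.$$
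Maximizing over $\phi$, we find that $Z=\chi*(e^{ix}f)$ satisfies
$$|Z(x)|\le A_qM(x),\qquad \|M\|_p=\|f\|_p. \tag{3.2}$$

For complex $F$ define $EF=2\,\mathrm{Re}[e^{-ix}(\chi*F)]$. For real $g$,
$$\int g\,EF\,dx=2\,\mathrm{Re}\int F\;\overline{\chi*(e^{ix}g)}\,dx .$$
Equation (3.2), with $p$ and $q$ interchanged, therefore yields
$$\|EF\|_p\le2A_p\|F\|_p. \tag{3.3}$$

Now split
$$Z=w+\bar z,\qquad w=P_+Z. \tag{3.4}$$
For our class of $f$, both $w$ and $z$ are Schwartz functions with compact spectrum in $(0,2)$. On that interval $\hat w(t)=(1-t/2)\hat f(t-1)$.

Let $\rho(D)$ denote multiplication of the Fourier transform by $\rho(t)$. Taking Fourier transforms shows that
$$E\rho(D)w=T_\mu f,\qquad \mu(k)=\rho(1+k)\frac{(1-k)^2}4+\overline{\rho(1-k)}\,\frac{(1+k)^2}4. \tag{3.5}$$
The constants $\rho=1$ and $\rho=-i$ give $\mu=(1+k^2)/2$ and $\mu=ik$. For these, Eqs. (3.3), (2.7) and (3.2) give the upper bound $N_p$. Together with Eq. (2.8), this proves
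$$\|T_{(1+k^2)/2}\|_p=\|T_{ik}\|_p=N_p,\qquad 1<p<\infty. \tag{3.6}$$

A general $\mu$ is obtained from $\rho(t)=(1+t)\mu(t-1)$, because
$$(2+k)(1-k)^2+(2-k)(1+k)^2=4.$$
Assume $\mu(1)\ne0$. Write $\rho=\mu(-1)(1+\nu)$, so that $\nu(0)=0$, and put $v=\nu(D)w$. For $P(1)$ itself, $v=-iw'$. Equations (3.3) and (3.5) give
$$\|T_\mu f\|_p\le2A_p|\mu(1)|\,\|w+v\|_p. \tag{3.7}$$

From now on $p\ge4$. The letters $L_j$, $\varepsilon$, $\varepsilon_j$ denote positive constants that depend at most on $\mu$. Set
$$s=\sin(\pi/p),\qquad c=\cos(\pi/p),\qquad m(x)=A_qM(x)/s .$$
We claim that, at every $x$,
$$|w+\bar z|\le sm,\qquad |w'|,\ |z'|,\ |v|\le L_0\,m/p. \tag{3.8}$$

The first inequality is Eq. (3.2). For the others, note that $w'$, $\bar z'$ and $v$ arise from $e^{ix}f$ through multipliers that are continuous, piecewise smooth and compactly supported. Two integrations by parts show that the kernel of any such multiplier is $O(1/(1+x^2))$. By Hölder's inequality,
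$$\int\frac{|f(x-y)|}{1+y^2}dy\le M(x)\Big(\int\frac{\chi(y)^{1-q}}{(1+y^2)^q}dy\Big)^{1/q}.$$
Since $q\le4/3$, the last integrand is at most $\pi^{1/3}|\sin y|^{-2/3}/(1+y^2)$, which is integrable. Finally $M\le\pi^2m/2p$, because $A_q\ge2/\pi$. This proves Eq. (3.8).

## 4. THE MAIN INEQUALITY

Equations (2.7) and (3.8) give $\|w\|_p\le\|m\|_p$. We shall prove that, for $p\ge p_0(\mu)$, the term $v$ can be added at no cost:
$$\|w+v\|_p\le\|m\|_p. \tag{4.1}$$
Since $\|m\|_p=A_q\|f\|_p/s$, the main result (2.4) then follows from Eqs. (3.7) and (2.8) and duality.

To prove Eq. (4.1) we add to $m^p-|w+v|^p$ several terms with nonpositive integrals, and show that the sum is nonnegative at every point. "Large $p$" will always mean larger than a number depending only on $\mu$.

**Step 1. Two terms from analyticity.** Write $\zeta=-wz=|\zeta|e^{i\theta}$ with $|\theta|\le\pi$. Put $R=|\zeta|^{p/2}$ and $\tau=p\theta/2$, and define
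$$U=R\cos\big(\min(|\tau|,\pi)\big),\qquad \Psi=R\,\sigma(\tau),\qquad 
\sigma(\tau)=\begin{cases}(1+\cos\tau)\sin2\tau,&|\tau|\le\pi,\\0,&|\tau|>\pi.\end{cases}$$
Both $U$ and $\Psi$ are $C^1$ functions of $\zeta$ in the whole plane. The function $U$ is harmonic for $|\tau|<\pi$ and equals $-|\zeta|^{p/2}$ elsewhere, so it is superharmonic.

The function $\zeta(x)$ extends to an entire function, and its spectrum is a compact subset of $(0,4)$. Hence $\int U(\zeta(x+iy))dx$ is concave in $y$ and tends to zero as $y\to+\infty$. Such a function of $y$ is nonpositive. With $\Psi'=d\Psi/dx$, we thus have
$$\int U\,dx\le0,\qquad\int\Psi'dx=0. \tag{4.2}$$

**Step 2. Two terms from the finite band.** The probability density
$$\chi_0(x)=\frac12\int_2^4\frac{1-\cos Tx}{\pi Tx^2}\,dT$$
has Fourier transform $1-\gamma t$ on $[0,2]$, where $\gamma=\frac12\ln2$. It is continuous and positive, and $x^2\chi_0(x)\to\gamma/\pi$ at infinity. It therefore exceeds a positive multiple of $1/(1+x^2)$.

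Let $\varphi$ be one of the functions $t$, $it$, $\nu$, $i\nu$ on $[0,2]$. Extend it smoothly to $[0,\infty)$ with compact support, and set $\varphi(-t)=\overline{\varphi(t)}$. Since $\varphi(0)=0$, its kernel is real, has integral zero and is $O(1/(1+x^2))$. Adding small real multiples of these four kernels to $\chi_0$ leaves a probability density.

Convolution with a probability density is a contraction. Hence there is $\varepsilon>0$ such that
$$\|F+i\gamma F'+\omega_1F'+\omega_2\,\nu(D)F\|_p\le\|F\|_p \tag{4.3}$$
for $F=w$ or $F=z$ and all complex $\omega_1,\omega_2$ of modulus at most $2\varepsilon$. This is the classical positive-kernel argument for inequalities of Bernstein type.

For a number $\lambda\ge1/\varepsilon$, to be fixed below, define
$$B(F,V)=\frac18\sum_{j=0}^3\Big(\Big|F+i\gamma F'+\frac V\lambda+\varepsilon i^jF'\Big|^p+\Big|F+i\gamma F'+\frac V\lambda+\varepsilon i^jV\Big|^p\Big)-|F|^p .$$
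Equation (4.3) implies
$$\int B(w,v)\,dx\le0,\qquad\int B(z,0)\,dx\le0. \tag{4.4}$$

**Step 3. A pointwise inequality with a remainder.** For complex $\xi$ put
$$Q(\xi)=(1-s\xi)^{p/2},\qquad b=\frac{2c^{1-p/2}}s,\qquad \xi_\pm=s\pm ic,\qquad d(\xi)=\min_\pm|\xi-\xi_\pm| .$$
We claim that, for large $p$,
$$|\xi|^p-1+b\,\mathrm{Re}\,Q(\xi)\ge\varepsilon_0\,p\,d(\xi)^2,\qquad|\xi|\le3/2. \tag{4.5}$$
The left side is modelled on [4]. What we need in addition is the remainder, with its factor $p$.

As $p\to\infty$, we have $\log Q\to-\pi\xi/2$ uniformly on $|\xi|\le2$, together with all derivatives. Writing $\xi=\xi_1+i\xi_2$, we get in the same sense
$$u_p:=\frac bp\,\mathrm{Re}\,Q\ \to\ u:=\frac2\pi e^{-\pi\xi_1/2}\cos\frac{\pi\xi_2}2 .$$
Since $p\ge4$, the left side of Eq. (4.5), divided by $p$, is at least
$$V_p(\xi)=\frac{|\xi|^4-1}4+u_p(\xi).$$

From $|\xi_\pm|=1$ and $1-s\xi_\pm=ce^{\mp i\pi/p}$ we find
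$$\mathrm{Re}\,Q(\xi_\pm)=0,\qquad \frac bp\,Q'(\xi_\pm)=-\overline{\xi_\pm}.$$
Thus $V_p$ and its gradient vanish at $\xi_\pm$. These points tend to $\pm i$, where the Hessian of $\lim V_p$ is
$$\begin{pmatrix}1&\pm\pi/2\\ \pm\pi/2&3\end{pmatrix}.$$
This matrix is positive definite, because $3>\pi^2/4$. So there are fixed open discs around $\pm i$ on which the Hessian of $V_p$ is uniformly positive definite for large $p$. Taylor's formula at $\xi_\pm$ proves Eq. (4.5) in these discs.

Now consider the compact part of $|\xi|\le3/2$ outside the two discs. The function $u$ is positive on the closed unit disc except at $\pm i$. Hence, for some $\kappa>0$, we have $u\ge2\kappa$ at all points of this part with $|\xi|\le1+\kappa$. At such points the left side of Eq. (4.5), divided by $p$, is at least $u_p-1/p\ge\kappa$ for large $p$. For $|\xi|\ge1+\kappa$ it tends to infinity uniformly. Since $d\le5/2$, Eq. (4.5) follows.

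**Step 4. The sum is nonnegative.** Define
$$\Omega=m^p-|w+v|^p+bU+\lambda B(w,v)+\lambda c^{-p}B(z,0)-\lambda\gamma c^{-p/2}\Psi' . \tag{4.6}$$
By Eqs. (4.2) and (4.4), it suffices to show that $\Omega\ge0$ at every point. Note that $c^p\to1$ and $b=O(p)$. If $w=m=0$, every term vanishes by Eq. (3.8). Two cases remain.

*First case: $w\ne0$ and $m\le\frac32|w|$.* Put
$$\xi=\frac{w+\bar z}{sw},\qquad\alpha=\frac{pw'}w,\qquad\beta=\frac{pz'}z,\qquad\eta=\frac{pv}w .$$
Then $|\xi|\le m/|w|\le3/2$, and
$$\bar z=-w(1-s\xi),\qquad \zeta=|w|^2(1-s\bar\xi).$$
For large $p$ we have $|z|\ge|w|/2$, so that $|\alpha|,|\beta|,|\eta|\le3L_0$.

Also $\tau=-\mathrm{Im}\log Q(\xi)$ satisfies $|\tau|<\pi$ for large $p$. With $r=c^{-p/2}|Q(\xi)|$ it follows that
$$U=|w|^p\,\mathrm{Re}\,Q,\qquad c^{-p/2}R=r|w|^p,\qquad c^{-p}|z|^p=r^2|w|^p. \tag{4.7}$$
As functions of $\xi$, both $r$ and $\tau$ are bounded and Lipschitz, and $r$ is bounded away from zero, uniformly for large $p$.

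For $y$ in a fixed bounded subset of $\mathbb C$ and large $p$, Taylor's formula gives
$$|1+y/p|^p\ge(1+\mathrm{Re}\,y/p)^p\ge1+\mathrm{Re}\,y+\mathrm{const}\cdot(\mathrm{Re}\,y)^2,$$
with a positive constant. Apply this to the eight numbers
$$y=i\gamma\alpha+\eta/\lambda+\varepsilon i^j\alpha,\qquad y=i\gamma\alpha+\eta/\lambda+\varepsilon i^j\eta .$$
They are bounded independently of $\lambda\ge1/\varepsilon$, and the mean of $(\mathrm{Re}\,y)^2$ is at least $\varepsilon^2(|\alpha|^2+|\eta|^2)/4$. Treating $z$ in the same way, we obtain
$$\begin{aligned}
B(w,v)&\ge|w|^p\big[-\gamma\,\mathrm{Im}\,\alpha+\lambda^{-1}\mathrm{Re}\,\eta+\varepsilon_1(|\alpha|^2+|\eta|^2)\big],\\
B(z,0)&\ge|z|^p\big[-\gamma\,\mathrm{Im}\,\beta+\varepsilon_1|\beta|^2\big],
\end{aligned} \tag{4.8}$$
where $\varepsilon_1$ does not depend on $\lambda$. Taylor's formula also gives
$$|w+v|^p\le|w|^p\big(1+\mathrm{Re}\,\eta+L_1|\eta|^2\big). \tag{4.9}$$
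We now fix $\lambda=\max(1/\varepsilon,\,L_1/\varepsilon_1)$.

Since $R'/R+i\tau'=(\alpha+\beta)/2$, we have
$$\Psi'=\frac R2\big[\sigma(\tau)\,\mathrm{Re}(\alpha+\beta)+\sigma'(\tau)\,\mathrm{Im}(\alpha+\beta)\big].$$
Insert this, Eqs. (4.5) and (4.7)–(4.9), and $m\ge|\xi||w|$ into Eq. (4.6). The terms linear in $\eta$ cancel, and the coefficient of $|\eta|^2$ is nonnegative. What remains is
$$\frac{\Omega}{|w|^p}\ge\varepsilon_0\,p\,d(\xi)^2+\lambda\varepsilon_1\big(|\alpha|^2+r^2|\beta|^2\big)-\lambda\gamma\Lambda, \tag{4.10}$$
where
$$\Lambda=\mathrm{Im}\,\alpha+r^2\,\mathrm{Im}\,\beta+\frac r2\big[\sigma(\tau)\,\mathrm{Re}(\alpha+\beta)+\sigma'(\tau)\,\mathrm{Im}(\alpha+\beta)\big].$$

At $\xi=\xi_\pm$ we have $r=1$ and $\tau=\pm\pi/2$, hence $\sigma=0$ and $\sigma'=-2$. The linear form $\Lambda$ therefore vanishes identically at these two points. Its coefficients are uniformly Lipschitz in $\xi$, so
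$$|\Lambda|\le L_2\,d(\xi)\,(|\alpha|+|\beta|).$$
Completing the squares in $|\alpha|$ and $|\beta|$ in Eq. (4.10) gives
$$\Omega\ge(\varepsilon_0p-L_3)\,d(\xi)^2\,|w|^p,$$
which is nonnegative for large $p$.

*Second case: $m>\frac32|w|$.* By Eq. (3.8), for large $p$ the numbers $|w|$, $|z|$ and $|w+v|$ are at most $3m/4$. Moreover
$$B(F,V)\ge-|F|^p,\qquad |U|\le|wz|^{p/2},\qquad |\Psi'|\le\mathrm{const}\cdot p\,|wz|^{p/2-1}|(wz)'| .$$
Hence $\Omega\ge m^p\,[1-L_4\,p\,(3/4)^p]$, which is again nonnegative for large $p$.

This completes the proof of Eq. (4.1), and with it of Eq. (2.4).

## 5. EXAMPLES

**Example 1.** For $\mu=1$, Eq. (2.4) gives $\|P(a)\|_p=N_p$ as soon as $\max(p,q)$ exceeds an absolute constant $p_0$.

For arbitrary $p$, write $P(1)=T_{(1+k^2)/2}+T_{(1-k^2)/2}$ and let $g$ be the kernel of the second term. The Cauchy–Schwarz inequality with the weight $\ell^2+x^2$, optimized over $\ell$, gives Carlson's bound
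$$\|g\|_1^2\le2\pi\|g\|_2\|xg\|_2=\|\hat g\|_2\|\hat g'\|_2=\Big(\frac4{15}\cdot\frac23\Big)^{1/2}.$$
Thus $\|g\|_1\le(8/45)^{1/4}<0.65$. Equations (2.8) and (3.6) now prove Eq. (2.6).

Since $A_p^p\sim\sqrt{2/(\pi p)}$ and $A_q=2/\pi+O(1/p)$, we find
$$\|P(a)\|_p=\frac{4p}{\pi^2}-\frac2{\pi^2}\ln p+O(1),\qquad p\to\infty. \tag{5.1}$$

**Example 2.** The $n$th derivative of the kernel of $P(1)$ corresponds to $\mu=(ik)^n$. For $n=1$ the norm is $N_p$, by Eq. (3.6). Bernstein's inequality [10] states that $\|g'\|_p\le\|g\|_p$ when the spectrum of $g$ lies in $[-1,1]$. The norm is therefore at most $N_p$ for every $n\ge1$, and Eq. (2.8) gives equality. A dilation proves Eq. (2.5).

**Example 3.** By Eq. (2.4), for large $p$ the norm depends only on the size of the jump at the edge of the band. The Hamming window $\mu(k)=0.54+0.46\cos\pi k$, for instance, has norm exactly $0.08N_p$ for all sufficiently large $p$. The threshold in Eq. (2.4) must depend on $\mu$, since $\|T_\mu\|_p\ge\max|\mu|$.

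**Example 4.** The projection on a rectangular box of momenta in $\mathbb R^n$ has norm $\|P(1)\|_p^n$. The upper bound follows by treating one coordinate at a time, and the lower bound by testing on products. The norm is thus $N_p^n$ for $\max(p,q)\ge p_0$.

## 6. FOURIER SUMS AND INCOMPLETE KRONECKER DELTAS

Let $\Delta_n(x)=\sum_{|k|\le n}e^{ikx}$, and let $S_n$ be the partial sum operator on the circle, with kernel $\Delta_n/2\pi$. On the $K>2n$ points $x_j=jh$, where $h=2\pi/K$, let $P_{n,K}$ be the projection given by the incomplete Kronecker delta $\Delta_n(x_j-x_l)/K$. Its norm is taken in $\ell^p$. We show by standard transference arguments that
$$\sup_n\|S_n\|_p=\lim_{n\to\infty}\|S_n\|_p=\lim_{n\to\infty,\ n/K\to0}\|P_{n,K}\|_p=\|P(1)\|_p. \tag{6.1}$$
All these quantities therefore equal $N_p$ for $\max(p,q)\ge p_0$.

By de Leeuw's theorem [11], an $L^p$ multiplier on the line that is continuous at the integers restricts to a multiplier on the circle of no larger norm. Applied to $P(n+\frac12)$, this gives $\|S_n\|_p\le\|P(1)\|_p$.

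Conversely, take a nonzero $f\in C_c^\infty(\mathbb R)$ and put $f_n(x)=f(nx)$ on $[-\pi,\pi]$. Since $\Delta_n(y/n)/(2\pi n)\to\sin y/(\pi y)$ locally uniformly, $(S_nf_n)(y/n)\to P(1)f(y)$. Fatou's lemma gives
$$\liminf_{n\to\infty}\frac{\|S_nf_n\|_p}{\|f_n\|_p}\ge\frac{\|P(1)f\|_p}{\|f\|_p}. \tag{6.2}$$
This proves the statements about $S_n$.

For the Kronecker deltas, identify a vector $u$ with the step function equal to $u_l$ on $[x_l,x_l+h)$. The polynomial $g(x)=K^{-1}\sum_l\Delta_n(x-x_l)u_l$ satisfies
$$(P_{n,K}u)_j=g(x_j),\qquad S_nu(x)=\frac1h\int_0^hg(x-y)\,dy .$$
Both $P_{n,K}u$ and $S_nu$ thus differ from $g$ in norm by at most $h\|g'\|_p$. By Bernstein's inequality for polynomials, this is at most $nh\|g\|_p$. For $nh<1$ it follows that
$$\frac{1-nh}{1+nh}\|S_nu\|_p\le\|P_{n,K}u\|_p\le\frac{1+nh}{1-nh}\|S_nu\|_p .$$
The right inequality gives the upper limit needed in Eq. (6.1). For the lower limit take $u_l=f_n(x_l)$, so that $\|u-f_n\|_p=O(nh)\|f_n\|_p$, and use Eq. (6.2).

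## 7. COMPARISON WITH SUMS OVER POLES

The sums over poles of [1] are Hilbert transforms. Let $J_\pm$ be the operators with multipliers $\mathrm{sgn}(1\pm k)$. Each is a Hilbert transform up to a modulation and a factor of modulus one, so $\|J_\pm\|_p=H_p$ by [3]. We have
$$P(1)=\tfrac12(J_++J_-),\qquad I-P(1)=\tfrac12J_+(J_+-J_-). \tag{7.1}$$
The first identity gives the familiar bound $\|P(1)\|_p\le H_p$. In fact
$$\|P(1)\|_p<H_p\qquad\text{for every }p\neq2. \tag{7.2}$$

To see this, suppose that $\|f_j\|_p=1$ and $\|P(1)f_j\|_p\to H_p$. Uniform convexity of $L^p$ forces $(J_+-J_-)f_j\to0$. The second identity in Eq. (7.1) then gives $f_j-P(1)f_j\to0$. Hence $H_p=1$, which holds only for $p=2$.

The difference is substantial. For $p=4$, Eq. (2.6) places the norm between $1.47$ and $2.13$, whereas $H_4=1+\sqrt2$. By Eq. (5.1), the ratio $\|P(1)\|_p/H_p$ tends to $2/\pi$ as $p\to\infty$.

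## 8. SUMMARY AND CONCLUSIONS

For the incomplete delta function of a finite band we have proved
$$\Big\|\int_{-\infty}^\infty\frac{\sin a(x-x')}{\pi(x-x')}f(x')\,dx'\Big\|_p\le\frac{2A_pA_q}{\sin(\pi/p)}\,\|f\|_p,\qquad\max(p,q)\ge p_0, \tag{8.1}$$
and the constant cannot be lowered. In the same range it is the best constant for Fourier partial sums and the limiting norm of the incomplete Kronecker deltas in Eq. (6.1). For every derivative of the kernel we found the exact norm for all $1<p<\infty$.

Two points are left open. We have not computed a numerical value of $p_0$. For $2<\max(p,q)<p_0$, the norm of the undifferentiated kernel is determined only to within $0.65$. Since $N_2=1$ is the correct value at $p=2$, we conjecture that Eq. (8.1) holds for every $p$.

## REFERENCES

1. A. Gersten, "Incomplete delta functions," *Found. Phys. Lett.* **11** (1998) 165–178.
2. M. Riesz, "Sur les fonctions conjuguées," *Math. Z.* **27** (1928) 218–244.
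3. S. K. Pichorides, "On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov," *Studia Math.* **44** (1972) 165–179.
4. B. Hollenbeck and I. E. Verbitsky, "Best constants for the Riesz projection," *J. Funct. Anal.* **175** (2000) 370–392.
5. B. Hollenbeck, N. J. Kalton and I. E. Verbitsky, "Best constants for some operators associated with the Fourier and Hilbert transforms," *Studia Math.* **157** (2003) 237–278.
6. D. Wu, "The $(p,p)$ norm of $aI+bH$: homogeneous obstacles, a three-leaf formula, and the critical radius," arXiv:2612.36272.
7. R. Bañuelos and M. Kwaśnicki, "On the $\ell^p$-norm of the discrete Hilbert transform," *Duke Math. J.* **168** (2019) 471–504.
8. Z. Long, "Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections," arXiv:2610.10158.
9. L. De Carli and E. Laeng, "Sharp $L^p$ estimates for the segment multiplier," *Collect. Math.* **51** (2000) 309–326.
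10. R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Chap. 11.
11. K. de Leeuw, "On $L_p$ multipliers," *Ann. of Math.* **81** (1965) 364–379; see also E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton University Press, 1971), Chap. VII, Theorem 3.8.
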